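\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Local classification of generalised complex structures on transitive Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

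\maketitle

\begin{abstract}
Germs of generalised complex structures on transitive Courant algebroids are classified, with no assumption on the underlying Poisson structure, on the base point or on the quadratic Lie algebra $\g$. It is shown that a germ is encoded in the rank of its Poisson structure at the base point and in a germ of a holomorphic Dirac structure in $T\C^k\oplus T^*\C^k\oplus \g^\C$ whose anchor vanishes at the origin. Every such pair occurs, the normal form is explicit, and the holomorphic germ is unique up to holomorphic equivalences preserving $\g$ at the origin. The classification of non-degenerate structures by Cort\'es and David is recovered from a normal form along an arbitrary symplectic leaf. For $\g=0$ one obtains proofs of the theorems of Bailey and Bailey--Gualtieri without Nash--Moser iteration. Finally, the degeneracy locus of the Poisson structure is studied and examples which are not of product type are presented.

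\medskip\noindent
{\it MSc classification:} 53D18 (Generalized geometries); 53D17 (Poisson manifolds)
\end{abstract}

\tableofcontents

\section{Introduction}

Generalised complex structures were introduced by Hitchin \cite{H} and Gualtieri \cite{G} on exact Courant algebroids, where their local structure is now completely understood. Gualtieri proved a Darboux theorem at regular points. Abouzaid and Boyarchenko \cite{AB} split off a symplectic factor at an arbitrary point. Bailey \cite{bailey} showed by a Nash--Moser iteration that the other factor is a holomorphic Poisson structure, and Bailey and Gualtieri \cite{BG} proved that this factor is unique.

Much less is known for a transitive Courant algebroid
\[ E\cong TM\oplus T^*M\oplus \mathcal G, \]
where $\mathcal G$ is a bundle of quadratic Lie algebras of fiber type $\g$. Cort\'es and David \cite{components} showed that a generalised complex structure on $E$ induces a Poisson structure $B$ on $M$, and they classified the structures for which $B$ is non-degenerate. These are given by a symplectic form, a skew-symmetric integrable complex structure $J_\g$ on $\g$ and a representation $\rho$ of $\pi_1(M)$ by automorphisms of $(\g,\langle\cdot,\cdot\rangle,J_\g)$. They also constructed degenerate examples, in which the symplectic form is replaced by a holomorphic Poisson structure.

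The Darboux theorem of the same authors \cite{darboux} allows $B$ to be degenerate. It applies at regular points, for compact semisimple $\g$, when a certain bundle of Lagrangian subalgebras is locally constant with regular fibers. More recently, Cort\'es and Pilatus \cite{CP} showed that the deformation complex is elliptic on every transitive Courant algebroid, and proved a deformation theorem in the $\mathcal G$-flat case. We know of no earlier normal form at non-regular points when $\g\neq0$.

In this article we drop the non-degeneracy assumption and classify all germs. Section \ref{prelim:sec} fixes the notation and recalls automorphisms, pullbacks and flows.

In Section \ref{pres:sec} we show that every generalised complex structure is locally equivalent to a real analytic one (Proposition \ref{analytic:prop}). The method is that of Malgrange's proof of the Newlander--Nirenberg theorem \cite{malgrange}, with a gauge condition modified to allow for the non-trivial stabilisers. It follows that the structure is, up to a complex automorphism, the pullback of a holomorphic Dirac structure (Proposition \ref{exist:prop}). In Section \ref{unique:sec} we prove that this Dirac structure is unique (Proposition \ref{unique:prop}).

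In Section \ref{class:sec} the complex automorphism is brought to a standard form by a Moser argument. This gives the following result, stated in full in Theorem \ref{main:thm}.

\medskip\noindent
{\bf Theorem} {\it Let $\g$ be a quadratic Lie algebra of any signature. Equivalence classes of germs of generalised complex structures on transitive Courant algebroids of fiber type $\g$ are in bijection with pairs $(q,[\cL])$. Here $q\geq0$ is an integer and $\cL$ is the germ at $0\in\C^k$, $k\geq 0$, of a holomorphic Dirac structure in $T\C^k\oplus T^*\C^k\oplus\g^\C$ whose anchor vanishes at $0$, taken up to holomorphic equivalences which preserve the real form $\g$ at $0$. The germ associated with $(q,[\cL])$ is given by formula \eqref{model:eq} on $\R^{2q}\times\R^s\times\C^k$, where $s=\dim (\cL_0\cap\g)$. Its Poisson structure has rank $2q$ at the origin.}

\medskip\noindent
The non-degenerate structures are the case $k=s=0$, and the case $\g=0$ gives new proofs of the theorems of \cite{bailey,BG}. As consequences we obtain a global normal form along every symplectic leaf, which for the leaf $M$ is the classification of \cite{components} (Corollary \ref{leaf:cor}), and a Darboux theorem without the assumptions of \cite{darboux} (Corollary \ref{regular:cor}). We also show that every quadratic Lie algebra of even dimension occurs as a fiber type (Corollary \ref{fiber:cor}). Apart from the statement on leaves, our classification is local. A global one would contain the classification of complex manifolds, and we do not attempt it.

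Finally, in Section \ref{deg:sec} we study the locus where $B$ degenerates. For definite $\g$ it is transversally a complex analytic set, while for neutral $\g$ every linear Poisson structure occurs. The examples show that the most direct analogue of Bailey's theorem is false: a germ need not be the sum of a symplectic structure, a holomorphic Poisson structure and a complex structure on $\g$.

\section{Preliminary material}\label{prelim:sec}

We use the conventions of \cite{components}, but allow scalar products of any signature.

\begin{notation}{\rm Manifolds are connected. When working near a point we shrink neighbourhoods without comment. Linear and bilinear maps are extended complex linearly. A Dirac structure is a subbundle $L=L^\perp$ whose sections are closed under the Dorfman bracket, and $L_p$ is its fiber at $p$. A Lagrangian subalgebra of $\g^\C$ is a subalgebra $D$ with $D=D^\perp$.}
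\end{notation}

We identify a generalised complex structure $\mathcal J$ on $E$ with its $(1,0)$-bundle, a Dirac structure $L\subset E^\C$ with $L\cap\bar L=0$. The anchor $\pi$ is surjective, so
\begin{equation}\label{elliptic:eq}
\pi(L)+\overline{\pi(L)}=(TM)^\C .
\end{equation}
Since $L=\{\mathcal Ju+iu\mid u\in E\}$, the Poisson structure $B=\pi\circ\mathcal J|_{T^*M}$ is given by
\begin{equation}\label{B:eq}
B(\im l)=\pi(l)\quad\text{for all } l\in L \text{ with } \im l\in T^*M.
\end{equation}

An isotropic splitting of the anchor identifies $E$ with a standard Courant algebroid $TM\oplus T^*M\oplus\mathcal G$ with defining data $(\nabla,R,H)$, see \cite{chen}. The Dorfman bracket of two vector fields $X,Y$ is their Lie bracket plus $i_Yi_XH+R(X,Y)$, and the $\mathcal G$-component of $[X,r]$ is $\nabla_Xr$. Moreover $R^\nabla=\ad_R$ and $dH=\langle R\wedge R\rangle$.

Let $E_M$ be the standard Courant algebroid with $\mathcal G=M\times\g$, trivial connection, $R=0$ and $H=0$. Its scalar product is
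\[ \langle X+\xi+r,Y+\eta+r'\rangle=\tfrac12(\xi(Y)+\eta(X))+\langle r,r'\rangle. \]
In local coordinates its sections are functions with values in $\mathbb E=\R^n\oplus(\R^n)^*\oplus\g$, and
\begin{equation}\label{bracket:eq}
[u,v]=\pi(u)v-\pi(v)u+2\langle du,v\rangle+[u,v]_\g ,
\end{equation}
where the last term is the Lie bracket of the $\g$-components. For a complex manifold $N$ the same formulas define a holomorphic Courant algebroid $\mathcal E_N=TN\oplus T^*N\oplus(N\times\g^\C)$, where $TN$ is the holomorphic tangent bundle. The next fact is well known.

\begin{lem}\label{triv:lem}
A transitive Courant algebroid of fiber type $\g$ is locally isomorphic to $E_M$.
\end{lem}
\begin{proof}
The quotient $E/T^*M$ is a transitive Lie algebroid. By the splitting theorem for Lie algebroids (see \cite{BLM}), its anchor has a local right inverse which preserves brackets. Lift it to an isotropic splitting of $E$. Then $R=0$, so $\nabla$ is flat and $H$ is closed. A parallel frame trivialises $\mathcal G$, and changing the splitting by a primitive of $H$ gives $H=0$.
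\end{proof}

Automorphisms are understood to cover the identity. Those of $E_M$ are the maps
\begin{equation}\label{aut:eq}
I(X+\eta+r)=X+(\eta+i_X\beta-\Phi^*\Phi X-2\Phi^*Kr)+(\Phi X+Kr).
\end{equation}
Here $K$ is a function with values in $\mathrm{Aut}(\g,\langle\cdot,\cdot\rangle)$, $\Phi$ is a $\g$-valued $1$-form, $\Phi^*r=\langle r,\Phi(\cdot)\rangle$, $\beta$ is a $2$-form, and
\begin{equation}\label{autcond:eq}
dK\,K^{-1}=-\ad_\Phi,\qquad d\Phi+[\Phi,\Phi]=0,\qquad d\beta=\langle\Phi,[\Phi,\Phi]\rangle ,
\end{equation}
where $[\Phi,\Phi](X,Y)=[\Phi X,\Phi Y]_\g$, see \cite[Section 2]{components}. The same computation describes the automorphisms of $E_M^\C$ and $\mathcal E_N$, with complex and holomorphic $(K,\Phi,\beta)$ respectively. We call $I$ \emph{based} at $p$ if $K(p)=\Id$. We write $I_{\Phi,\beta}$ for the linear map \eqref{aut:eq} of a single fiber with $K=\Id$.

\begin{lem}\label{exp:lem}
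Let $v=\xi+\gamma$ be a section of $\ker\pi$ in $E_M$, $E_M^\C$ or $\mathcal E_N$, where $\xi$ is a $1$-form and $\gamma$ is Lie algebra valued. Then $\ad_v=[v,\cdot\,]$ is a bundle endomorphism and $\exp(\ad_v)$ is an automorphism. If $v(p)=0$, it is based at $p$, with value $I_{-d\gamma_p,-d\xi_p}$ there. Every germ of an automorphism based at $p$ is of this form.
\end{lem}
\begin{proof}
By \eqref{bracket:eq},
\[ \ad_v(X+\eta+r)=-i_Xd\xi+2\langle d\gamma,r\rangle-X(\gamma)+[\gamma,r]_\g. \]
This is a skew-symmetric endomorphism with values in $\ker\pi$ and a derivation of the bracket, so its exponential is an automorphism. Summing the series gives the value at $p$, as well as $K=\mathrm{Ad}_g$ and $\Phi=-dg\,g^{-1}$. Here $g=\exp\gamma$ takes values in a Lie group with Lie algebra $\g$ or $\g^\C$.

Conversely, let $I$ be based at $p$. The second equation in \eqref{autcond:eq} gives $\Phi=-dg\,g^{-1}$ with $g=\exp\gamma$ and $\gamma(p)=0$. Then $\exp(-\ad_\gamma)I$ has $\Phi=0$, hence $K=\Id$ and $d\beta=0$. So it equals $\exp(\ad_\xi)$ for a $1$-form $\xi$ with $\xi(p)=0$. Finally, $\ad_\gamma$ and $\ad_\xi$ commute.
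\end{proof}

The \emph{pullback} of a Dirac structure $L$ by a map $f$ is
\begin{equation}\label{pull:eq}
f^!L=\{X+f^*\alpha+r\mid df(X)+\alpha+r\in L\}.
\end{equation}
We use this for smooth maps, for holomorphic maps, and for smooth maps $f:M\to N$ into a complex manifold. In the last case $L\subset\mathcal E_N$, $f^!L\subset E_M^\C$, and $df:(TM)^\C\to TN$ denotes the $(1,0)$-part of the differential, whose kernel we call $V_f$. Directly from the definitions,
\begin{equation}\label{funct:eq}
(f\circ h)^!L=h^!f^!L,\qquad f^!(IL)=(f^*I)(f^!L),
\end{equation}
where $f^*I$ has components $(K\circ f,f^*\Phi,f^*\beta)$. If $f$ is a submersion, then $f^!L$ is a Dirac structure and determines $L$ over the image of $f$. For instance, if $z:\R^d\times\C^k\to\C^k$ is the projection, $z^!L$ is spanned by the holomorphic sections of $L$, the coordinate vector fields of $\R^d$ and the $\partial/\partial\bar z^j$.

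Two germs of generalised complex structures are \emph{equivalent} if they are intertwined by an isomorphism of Courant algebroids covering a germ of a diffeomorphism between the base points. On untwisted algebroids as above this means $L'=I(\varphi^!L)$, with $\varphi$ a germ of a diffeomorphism and $I$ a real automorphism.

Let $e_t$, $t\in[0,1]$, be a smooth family of sections of $E_M^\C$ with real anchor and $e_t(p)=0$. Its \emph{flow} $\Theta_t$ is defined near $p$ by $\frac{d}{dt}\Theta_tu=[e_t,\Theta_tu]$ and $\Theta_0=\Id$. Since $\ad_{e_t}$ is a derivation of the Courant algebroid, $\Theta_t=I_t\circ\varphi_t^!$, where $\varphi_t$ is a diffeomorphism fixing $p$ and $I_t$ is an automorphism, which is real if the $e_t$ are real. If $\partial_t-\ad_{e_t}$ preserves the time-dependent sections of a family of subbundles $L^t$, then $\Theta_tL^0=L^t$. By \eqref{bracket:eq}, the flow is generated on the fiber over $p$ by
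\begin{equation}\label{gen:eq}
u\mapsto-de_t(\pi u)+2\langle de_t,u\rangle .
\end{equation}

\section{Holomorphic presentations}\label{pres:sec}

\begin{defn}\label{pres:def}
A \emph{centred germ} is a germ at $0$ of a holomorphic Dirac structure $\cL\subset\mathcal E_{\C^k}$ with $\pi(\cL_0)=0$. A \emph{presentation} at $p$ of a Dirac structure $L\subset E_M^\C$ is a triple $(z,\cL,\Psi)$ such that
\[ L=\Psi(z^!\cL)\quad\text{near }p, \]
where $z:(M,p)\to(\C^k,0)$ is a smooth submersion, $\cL$ is a centred germ and $\Psi$ is an automorphism of $E_M^\C$ based at $p$.
\end{defn}

For a centred germ, $\cL_0$ contains $(\ker\pi)^\perp=(\C^k)^*$. Hence $\cL_0=(\C^k)^*\oplus D$, and by \eqref{bracket:eq} $D$ is a Lagrangian subalgebra of $\g^\C$. For a presentation we have $\pi(L_p)=(V_z)_p$.

If $(z,\cL,\Psi)$ is a presentation of $L$, then by \eqref{funct:eq} an equivalent germ $I(\varphi^!L)$ has the presentation
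\begin{equation}\label{transf:eq}
(z\circ\varphi,\ K_0\cL,\ I\circ\varphi^*\Psi\circ K_0^{-1}).
\end{equation}
Here $K_0\in\mathrm{Aut}(\g,\langle\cdot,\cdot\rangle)$ is the $K$-component of $I$ at the base point, regarded as a constant automorphism.

\subsection{Real analyticity}

We shall use the following theorem of Morrey \cite{morrey}: a smooth solution of a real analytic second order system, with as many equations as unknowns, is real analytic wherever the linearisation at the solution is elliptic.

\begin{prop}\label{analytic:prop}
Every germ at $0$ of a generalised complex structure $L\subset E_{\R^n}^\C$ is equivalent to a real analytic one.
\end{prop}
\begin{proof}
\emph{Step 1: the integrability equation.} A maximal isotropic subspace of $\mathbb E^\C$ near $L_0$ is a graph $\{l+\varepsilon l\mid l\in L_0\}$, where $\varepsilon\in\bigwedge^2L_0^*$ and $\varepsilon l\in\bar L_0$ is defined by $\langle\varepsilon l,l'\rangle=\varepsilon(l,l')$. Put $\theta^j=dx^j\circ\pi|_{L_0}$. Choose a Hermitian product $(\cdot,\cdot)$ on $L_0^*$ and let $\iota_j$ be the adjoint of $\theta^j\wedge$. On functions with values in $\bigwedge L_0^*$ consider the constant coefficient operators
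\[ \delta=\sum_j\theta^j\wedge\partial_j,\qquad\delta^*=-\sum_j\iota_j\partial_j,\qquad
\square=\delta\delta^*+\delta^*\delta=-\sum_{j,m}(\theta^j,\theta^m)\,\partial_j\partial_m . \]
Then $\delta^2=0$, and $\square$ is a scalar operator with real coefficients. It is elliptic, because by \eqref{elliptic:eq} no non-zero real covector vanishes on $\pi(L_0)$.

Let $\varepsilon$ be a function with values in $\bigwedge^2L_0^*$, let $l_1,l_2,l_3\in L_0$ and put $u_a=l_a+\varepsilon l_a$. By \eqref{bracket:eq},
\[ \langle[u_1,u_2],u_3\rangle=\sum_{\mathrm{cyclic}}\pi(u_1)\,\varepsilon(l_2,l_3)+\langle[u_1,u_2]_\g,u_3\rangle . \]
So the graph of $\varepsilon$ is a Dirac structure if and only if
\begin{equation}\label{MC:eq}
\delta\varepsilon=\sum_jQ_j(\varepsilon,\partial_j\varepsilon)+P(\varepsilon),
\end{equation}
for certain bilinear maps $Q_j$ and a polynomial map $P$, all independent of $x$.

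\emph{Step 2: the gauge transformations.} Let $e=X+\xi+\gamma$ be a real section with $e(0)=0$ and $de(0)=0$. Put $\varphi(x)=x+X(x)$ and
\[ e\cdot L=\exp(\ad_{\xi+\gamma})(\varphi^!L). \]
This germ is equivalent to $L$. Its fiber at $x$ depends only on $x$, $e(x)$ and $de(x)$. Thus $e\cdot L$ is the graph of
\[ \varepsilon^e(x)=\mathcal F(x,e(x),de(x)), \]
where $\mathcal F$ is smooth near the origin of $\R^n\times\mathbb E\times\mathrm{Hom}(\R^n,\mathbb E)$ and $\mathcal F(0,0,0)=0$.

By \eqref{pull:eq} and Lemma \ref{exp:lem}, the graph of $\mathcal F(0,0,a)$ is the image of $L_0$ under a linear map of the form $u\mapsto u-a(\pi u)+2\langle a(\cdot),u\rangle+O(|a|^2)$. Therefore
\begin{equation}\label{lin:eq}
\mathcal F(0,0,a)(l,l')=-\langle a(\pi l),l'\rangle+\langle a(\pi l'),l\rangle+O(|a|^2).
\end{equation}
Put $\hat e=\langle e,\cdot\rangle|_{L_0}$. Since $L_0\cap\bar L_0=0$, the map $e\mapsto\hat e$ is a real linear isomorphism $\mathbb E\to L_0^*$. For $a=de$ the linear term in \eqref{lin:eq} is $-\delta\hat e$.

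\emph{Step 3: the gauge condition.} We impose
\begin{equation}\label{gauge:eq}
\delta^*\varepsilon^e=\delta\delta^*\hat e .
\end{equation}
By the chain rule and \eqref{lin:eq}, this is a system of the form
\[ \square\hat e=\sum_{j,m}A^{jm}(x,\hat e,d\hat e)\,\partial_j\partial_m\hat e+f(x,\hat e,d\hat e), \]
where $f$ and the real linear maps $A^{jm}$ are smooth and $A^{jm}(0,0,0)=0$. By Lemma \ref{solve:lem} in the appendix, it has a smooth solution near $0$ with $e(0)=0$ and $de(0)=0$.

For this solution put $\varepsilon=\varepsilon^e$. It satisfies \eqref{MC:eq}, and $\delta\delta^*\varepsilon=0$ by \eqref{gauge:eq} and $\delta^2=0$. Hence
\[ \square\varepsilon=\delta^*\Big(\sum_jQ_j(\varepsilon,\partial_j\varepsilon)+P(\varepsilon)\Big). \]
This is a determined system for the real and imaginary parts of $\varepsilon$, polynomial in $\varepsilon$ and its derivatives. As $\varepsilon(0)=0$, the principal part of its linearisation at the origin is $\square$. By Morrey's theorem $\varepsilon$ is real analytic near $0$.
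\end{proof}

\subsection{Existence of presentations}

The next lemma is a holomorphic version, with coefficients in $\g^\C$, of the splitting theorem for Dirac structures (see \cite{BLM} and the references there).

\begin{lem}\label{split:lem}
Every germ at $0$ of a holomorphic Dirac structure $L\subset\mathcal E_{\C^n}$ has the form $I(z^!\cL)$, where $z:(\C^n,0)\to(\C^k,0)$ is a holomorphic submersion, $\cL$ is centred and $I$ is a holomorphic automorphism based at $0$.
\end{lem}
\begin{proof}
We use induction on $n$. If $\pi(L_0)=0$ there is nothing to prove. Otherwise there are coordinates $(u,w)\in\C\times\C^{n-1}$ and a section $l=\partial_u+\alpha+r$ of $L$.

Solve the ordinary differential equation $-(\partial_ug)g^{-1}=r$ with $g=1$ on $\{u=0\}$, and write $g=\exp\gamma$ with $\gamma(0)=0$. Then $\exp(-\ad_\gamma)l=\partial_u+\alpha'$ for a $1$-form $\alpha'$, and $\alpha'(\partial_u)=0$ because $l$ is isotropic. Let $\xi$ be obtained by integrating the coefficients of $-\alpha'$ in $u$, starting from $u=0$. Then $i_{\partial_u}d\xi=-\alpha'$, so the based automorphism $I_1=\exp(\ad_{\xi+\gamma})$ maps $\partial_u$ to $l$.

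The Dirac structure $I_1^{-1}L$ contains $\partial_u$. It is therefore orthogonal to $\partial_u$ and invariant under translations in $u$. Hence it equals $w^!L'$ for a holomorphic Dirac structure $L'$ on $\C^{n-1}$. Now apply the induction hypothesis to $L'$ and use \eqref{funct:eq}.
\end{proof}

\begin{prop}\label{exist:prop}
A generalised complex structure $L\subset E_M^\C$ has a presentation at every point.
\end{prop}
\begin{proof}
By \eqref{transf:eq} and Proposition \ref{analytic:prop}, we may assume that $L$ is the graph of a real analytic function $\varepsilon$ near $0\in\R^n$. The holomorphic extension of $\varepsilon$ to $\C^n$ still satisfies \eqref{MC:eq}. Its graph is thus a holomorphic Dirac structure $L^c$, and $L=\iota^!L^c$ for the inclusion $\iota:\R^n\to\C^n$.

Write $L^c=I((z^c)^!\cL)$ as in Lemma \ref{split:lem} and put $z=z^c\circ\iota$. Then $L=(\iota^*I)(z^!\cL)$. The forms $dz^1,\dots,dz^k$ at $0$ are a basis of the annihilator of $\pi(L_0)$. By \eqref{elliptic:eq} this annihilator meets its conjugate trivially, so $z$ is a submersion.
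\end{proof}

\section{Uniqueness of the holomorphic Dirac structure}\label{unique:sec}

The maps $z,z'$ of two presentations need not be holomorphic functions of each other. We compare them on a larger manifold, which plays the role of the holomorphic Morita equivalences between local charts in \cite{BG2}. We need Nirenberg's theorem \cite{nirenberg}: an involutive subbundle $V\subset(TM)^\C$ with $V+\bar V=(TM)^\C$ is locally equal to $V_\zeta$ for a submersion $\zeta$ to some $\C^m$.

\begin{prop}\label{unique:prop}
Let $(z,\cL,\Psi)$ and $(z',\cL',\Psi')$ be presentations at $p$ of the same generalised complex structure $L$. Then $\cL'=I(h^!\cL)$, where $h$ is a germ of a biholomorphism of $(\C^k,0)$ and $I$ is a holomorphic automorphism based at $0$.
\end{prop}
\begin{proof}
Put $W=\pi(L_p)=(V_z)_p=(V_{z'})_p$ and $\fp=L_p\cap\ker\pi$. In particular $z$ and $z'$ have the same target $\C^k$. The subbundles $F=\Psi(V_z)$ and $F'=\Psi'(V_{z'})$ of $L$ are involutive, and
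\[ L_p=F_p\oplus\fp=F'_p\oplus\fp. \]

\emph{Step 1: two presentations on a larger manifold.} By \eqref{elliptic:eq} the map $\im\pi:L\to TM$ is onto, so the elements of $L$ with real anchor form a real subbundle. We can therefore choose sections $e_\tau$ of $L$ with real anchor, depending $\R$-linearly on $\tau\in\fp$, such that $e_\tau(p)=\tau$.

Regard $\fp$ as a real manifold. Let $\tilde M=M\times\fp$, with base point $o=(p,0)$ and projection $\pr$ to $M$, and let $\tilde L=\pr^!L=L\oplus(T\fp)^\C$. Then $e(x,\tau)=e_\tau(x)$ is a section of $\tilde L$ with real anchor, which vanishes along $M\times\{0\}$. Its time one flow $\Theta=\tilde I\circ\varphi^!$ preserves $\tilde L$.

The differential $de_o$ vanishes on $T_pM$. On $(T_0\fp)^\C$ it is the complex linear extension $j:(T_0\fp)^\C\to\fp$ of the identity of $\fp$. Note that $j$ is onto and $\ker j\oplus\overline{\ker j}=(T_0\fp)^\C$. Since $\pi(\fp)=0$, the generator \eqref{gen:eq} takes values in $\ker\pi$ and maps $\ker\pi$ to covectors. So $d\varphi_o=\Id$ and $\tilde I$ is based at $o$. Since $\fp$ is orthogonal to $\tilde L_o$, we also obtain
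\begin{equation}\label{theta:eq}
\Theta_o(l+\tau)=l+\tau-j(\tau),\qquad l\in L_p,\ \tau\in(T_0\fp)^\C.
\end{equation}
Now $\tilde L$ has two presentations $(z_1,\cL,\Psi_1)$ and $(z_2,\cL',\Psi_2)$ at $o$, where
\[ z_1=z\circ\pr,\quad\Psi_1=\pr^*\Psi,\qquad z_2=z'\circ\pr\circ\varphi,\quad\Psi_2=\tilde I\circ\varphi^*\pr^*\Psi'. \]
The involutive subbundles $F_a=\Psi_a(V_{z_a})$ of $\tilde L$ are
\[ F_1=F\oplus(T\fp)^\C,\qquad F_2=\Theta\big(F'\oplus(T\fp)^\C\big). \]

\emph{Step 2: a common holomorphic quotient.} By \eqref{theta:eq}, the fiber of $F_1+F_2$ at $o$ contains $F_p$, $(T_0\fp)^\C$ and $\fp$, so it is all of $\tilde L_o$. Hence $F_1\cap F_2$ is an involutive subbundle near $o$. The anchor maps it isomorphically onto an involutive subbundle $V\subset V_{z_1}\cap V_{z_2}$. Again by \eqref{theta:eq},
\[ V_o=\{X+\tau\mid X\in W,\ \tau\in(T_0\fp)^\C,\ j(\tau)=\Psi'X-\Psi X\}. \]
This space contains $\ker j$. It projects onto $W$, because $\Psi'X-\Psi X\in\fp$ for all $X\in W$. With \eqref{elliptic:eq} we get $V+\bar V=(T\tilde M)^\C$ near $o$.

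By Nirenberg's theorem, $V=V_\zeta$ for a submersion $\zeta:(\tilde M,o)\to(\C^m,0)$. The maps $z_a$ are annihilated by $V$, so $z_a=f_a\circ\zeta$ with holomorphic submersions $f_a:(\C^m,0)\to(\C^k,0)$. The differentials of $f_1$ and $f_2$ at $0$ have the same kernel, since $V_{z_1}$ and $V_{z_2}$ agree at $o$.

\emph{Step 3: descent of the automorphism.} For $X\in V$, both $\Psi_1X$ and $\Psi_2X$ are the element of $F_1\cap F_2$ with anchor $X$. So the based automorphism $\Psi_2^{-1}\Psi_1$ fixes $V$ pointwise. By \eqref{aut:eq} its components satisfy $\Phi X=0$ and $i_X\beta=0$ for $X\in V$. Then \eqref{autcond:eq} gives
\[ X(K)=0,\qquad i_Xd\Phi=0,\qquad i_Xd\beta=0. \]
Thus $K$, $\Phi$ and $\beta$ are pullbacks under $\zeta$ of holomorphic objects. In other words $\Psi_2^{-1}\Psi_1=\zeta^*I'$, where $I'$ is a holomorphic automorphism based at $0$.

The equality $\Psi_2^{-1}\Psi_1(z_1^!\cL)=z_2^!\cL'$ now implies $I'(f_1^!\cL)=f_2^!\cL'$. Let $\sigma$ be a holomorphic section of $f_2$ with $\sigma(0)=0$. Then $h=f_1\circ\sigma$ is a germ of a biholomorphism, and pulling back by $\sigma$ gives $(\sigma^*I')(h^!\cL)=\cL'$.
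\end{proof}

\section{Classification of germs}\label{class:sec}

Let $\cL$ be a centred germ on $\C^k$ with $\cL_0=(\C^k)^*\oplus D$. Put
\[ \fa=D\cap\g,\qquad s=\dim\fa, \]
and choose a basis $v_1,\dots,v_s$ of a complement of $\fa^\perp$ in $\g$. Let $(y,x,z)$ be the coordinates on $\R^{2q}\times\R^s\times\C^k$, let $\lambda=\sum_{j=1}^qy^jdy^{q+j}$ and $\omega=d\lambda$. Our local model is the Dirac structure
\begin{equation}\label{model:eq}
L(q,\cL)=\exp\big(i\,\ad_{\lambda+x^1v_1+\dots+x^sv_s}\big)(z^!\cL).
\end{equation}
It is the direct sum of $L(0,\cL)$ and the structure $\{X-i\,i_X\omega\}$ of symplectic type on $\R^{2q}$. If $s=0$, then $L(0,\cL)=T^{0,1}\C^k\oplus\cL$.

We first determine which presentations define generalised complex structures. The map $\im:D\to\g$ has kernel $\fa$ and image orthogonal to $\fa$, so its image is $\fa^\perp$ by a dimension count. Since $D$ is isotropic,
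\[ \kappa(\im r,\im r')=\langle\re r,\im r'\rangle,\qquad r,r'\in D, \]
is a well-defined skew-symmetric form on $\fa^\perp$.

\begin{lem}\label{index:lem}
Let $z:(M,p)\to(\C^k,0)$ be a submersion and $\Delta=(V_z)_p\cap T_pM$. Let $\Phi:T_pM\to\g$ and $\beta\in\bigwedge^2T_p^*M$ be real, and put $L_p=I_{i\Phi,i\beta}(z^!\cL)_p$. Then $L_p\cap\bar L_p=0$ if and only if the following conditions hold:
\begin{enumerate}
\item the map $\Phi_\Delta:\Delta\to\g/\fa^\perp$ induced by $\Phi$ is onto;
\item the $2$-form $\Omega=\beta+2\kappa(\Phi\,\cdot,\Phi\,\cdot)$ on $\Delta_0=\ker\Phi_\Delta$ is non-degenerate.
\end{enumerate}
In this case $\Delta_0$ is the range of $B_p$.
\end{lem}
\begin{proof}
The elements of $L_p$ are
\[ l=X+(\eta+i\,i_X\beta+\Phi^*\Phi X-2i\Phi^*r)+(r+i\Phi X), \]
with $X\in(V_z)_p$, $\eta\in\mathrm{span}_\C\{dz^j\}$ and $r\in D$. We have $\im l\in T_p^*M$ if and only if $X\in\Delta$ and $\im r=-\Phi X$. For given $X\in\Delta$, such an $r$ exists precisely when $X\in\Delta_0$. By \eqref{B:eq} this proves the last claim.

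The map $\eta\mapsto\im\eta$ is a bijection onto the annihilator of $\Delta$. So the real elements of $L_p$ correspond to the pairs $(X,r)\in\Delta_0\times D$ with
\begin{equation}\label{real:eq}
\im r=-\Phi X,\qquad\beta(X,Y)=2\langle\re r,\Phi Y\rangle\quad\text{for all }Y\in\Delta.
\end{equation}
The solutions with $X=0$ are the $r\in\fa$ orthogonal to $\Phi(\Delta)$. They are all zero if and only if condition 1 holds. Assume that it does.

For $Y\in\Delta_0$ the second equation in \eqref{real:eq} reads $\Omega(X,Y)=0$, so every solution has $X\in\ker\Omega$. Conversely, let $X\in\ker\Omega$ and choose $r\in D$ with $\im r=-\Phi X$. The linear form $\beta(X,\cdot)-2\langle\re r,\Phi\,\cdot\rangle$ on $\Delta$ vanishes on $\Delta_0$. By condition 1 it equals $2\langle a,\Phi\,\cdot\rangle$ for some $a\in\fa$, and then $(X,r+a)$ solves \eqref{real:eq}.
\end{proof}

\begin{prop}\label{moser:prop}
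Let $L$ be a generalised complex structure with a presentation $(z,\cL,\Psi)$ at $p$, and let $2q$ be the rank of $B_p$. Then the germ of $L$ at $p$ is equivalent to the germ of $L(q,\cL)$ at $0$, for every choice of $v_1,\dots,v_s$.
\end{prop}
\begin{proof}
By \eqref{aut:eq}, $I_{\Phi_1,\beta_1}I_{\Phi_2,\beta_2}=I_{\Phi_1+\Phi_2,\beta_3}$, where $\beta_3-\beta_1-\beta_2$ is bilinear in $(\Phi_1,\Phi_2)$. By Lemma \ref{exp:lem}, every real $I_{\Phi_1,\beta_1}$ is the value at $p$ of a real automorphism. After applying such an automorphism to $L$, we may thus assume that $\Psi_p=I_{i\Phi,i\beta}$ with $\Phi$ and $\beta$ real. Write $\Psi=\exp(\ad_v)$ with $v(p)=0$.

By Lemma \ref{index:lem} and the linear Darboux theorem, we can complete $z$ to coordinates $(y,x,z)$ centred at $p$ such that
\[ \Phi_\Delta=-\sum_jdx^j\otimes v_j \mod\fa^\perp,\qquad\Omega=-\omega|_{\Delta_0}. \]
In these coordinates $L(q,\cL)=\exp(\ad_{v'})(z^!\cL)$ with $v'=i(\lambda+\sum x^jv_j)$. The value of $\exp(\ad_{v'})$ at $p$ is $I_{i\Phi',i\beta'}$, where $\Phi'=-\sum dx^j\otimes v_j$ and $\beta'=-\omega$. The pair $(\Phi',\beta')$ has the same $\Phi_\Delta$ and the same $\Omega$ as $(\Phi,\beta)$.

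Put $\Phi_t=(1-t)\Phi+t\Phi'$. All the $\Phi_t$ induce the same map $\Phi_\Delta$. Choose a smooth path $c_t\in\bigwedge^2T_p^*M$ with $c_0=c_1=0$, such that $\beta_t=(1-t)\beta+t\beta'+c_t$ satisfies
\[ \beta_t+2\kappa(\Phi_t\,\cdot,\Phi_t\,\cdot)=-\omega\quad\text{on }\Delta_0. \]
Let $\xi_t$ be a $1$-form with linear coefficients, depending linearly on $c_t$, such that $d\xi_t=c_t$. Define
\[ v^t=(1-t)v+tv'-i\xi_t,\qquad\Psi_t=\exp(\ad_{v^t}),\qquad L^t=\Psi_t(z^!\cL). \]
Then $L^0=L$, $L^1=L(q,\cL)$ and $(\Psi_t)_p=I_{i\Phi_t,i\beta_t}$. By Lemma \ref{index:lem} and the compactness of $[0,1]$, all the $L^t$ are generalised complex structures on a fixed neighbourhood of $p$.

The formula for the derivative of the exponential gives $\dot\Psi_t\Psi_t^{-1}=\ad_{w_t}$, where
\[ w_t=\int_0^1\exp(\tau\,\ad_{v^t})\,\dot v^t\,d\tau,\qquad w_t(p)=0. \]
Since $E_M^\C=E_M\oplus L^t$ as real bundles, we can write $w_t=e_t+l_t$ with $e_t$ real, $l_t\in\Gamma(L^t)$ and $e_t(p)=0$. For a section $u$ of $z^!\cL$,
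\[ (\partial_t-\ad_{e_t})\Psi_tu=[l_t,\Psi_tu]\in\Gamma(L^t). \]
Hence the flow of $e_t$, which is real and fixes $p$, maps $L^0$ to $L^1$.
\end{proof}

\begin{defn}
Two centred germs $\cL,\cL'$ on $\C^k$ are \emph{$\g$-equivalent} if $\cL'=I(h^!\cL)$, where $h$ is a germ of a biholomorphism of $(\C^k,0)$ and $I$ is a holomorphic automorphism whose component $K(0)$ preserves $\g\subset\g^\C$.
\end{defn}

We can now prove the classification.

\begin{thm}\label{main:thm}
Let $\g$ be a quadratic Lie algebra of any signature.
\begin{enumerate}
\item For every $q\geq0$ and every centred germ $\cL$, the Dirac structure $L(q,\cL)$ is a generalised complex structure near $0$. Its Poisson structure has rank $2q$ at $0$, and its equivalence class does not depend on the choice of $v_1,\dots,v_s$.
\item The germ at any point of any generalised complex structure on a transitive Courant algebroid of fiber type $\g$ is equivalent to some $L(q,\cL)$.
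\item The germs $L(q,\cL)$ and $L(q',\cL')$ are equivalent if and only if $q=q'$ and $\cL$, $\cL'$ are $\g$-equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
For the model, $\Phi_\Delta$ is onto, $\Delta_0=\R^{2q}$ and $\Omega=-\omega$. So part 1 follows from Lemma \ref{index:lem} and Proposition \ref{moser:prop}. Part 2 follows from Lemma \ref{triv:lem} and Propositions \ref{exist:prop} and \ref{moser:prop}.

Suppose that $L(q,\cL)$ and $L(q',\cL')$ are equivalent. The rank of $B$ is an invariant, so $q=q'$. By \eqref{transf:eq}, $L(q',\cL')$ has presentations with centred germs $\cL'$ and $K_0\cL$, where $K_0$ is real. By Proposition \ref{unique:prop}, $\cL$ and $\cL'$ are $\g$-equivalent.

Conversely, let $\cL'=I(h^!\cL)$ with $K_0=K(0)$ real, and write $L(q,\cL')=\Psi'(z^!\cL')$. The equivalent germ $K_0^{-1}L(q,\cL')$ has the presentation
\[ (h\circ z,\ \cL,\ K_0^{-1}\circ\Psi'\circ z^*I). \]
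By Proposition \ref{moser:prop} it is equivalent to $L(q,\cL)$.
\end{proof}

The invariants can be read off from $L_p$. The integer $k$ is the codimension of $\pi(L_p)$ in $(T_pM)^\C$. The subalgebra $D$ is the image $\mathcal D_p$ of $L_p\cap\ker\pi$ in $\mathcal G_p^\C$, and
\begin{equation}\label{rank:eq}
\mathrm{rank}\,B_p=\dim M-2k-s.
\end{equation}
So $B_p$ is non-degenerate if and only if $k=s=0$.

\begin{rem}\label{exact:rem}{\rm
Choose an isotropic complement $D'$ of $D$ in $\g^\C$. Then $\cL$ is the graph of a holomorphic function with values in $\bigwedge^2(\C^k\oplus D')$ which vanishes at $0$. Its components are a bivector field, a family of vector fields indexed by $D$, and a function with values in $\bigwedge^2D'$. Only the first is present in the examples of \cite[Section 6]{components}.

For $\g=0$, a centred germ is the graph of a holomorphic Poisson structure vanishing at $0$. By the usual Moser argument, closed holomorphic $2$-forms do not change its isomorphism class. Parts 2 and 3 of Theorem \ref{main:thm} are then the theorems of \cite{bailey} and \cite{BG}.}
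\end{rem}

\subsection{Leaves, regular points and fiber types}

If $E$ is a standard Courant algebroid over $M$ and $\iota:S\to M$ is a smooth map, $\iota^!E$ denotes the standard Courant algebroid with the pulled back data, and $\iota^!L$ is defined by \eqref{pull:eq}.

\begin{cor}\label{leaf:cor}
Let $L$ be a generalised complex structure on $E$ and $\iota:S\to M$ a symplectic leaf of $B$, with symplectic form $\omega_S=-(B|_S)^{-1}$. Then $\mathcal D|_S$ is a bundle of Lagrangian subalgebras, and $\iota^!E$ has a global isotropic splitting for which
\[ \iota^!L=\{X-i\,i_X\omega_S\mid X\in(TS)^\C\}\oplus\mathcal D, \]
$\nabla$ preserves $\mathcal D$, $R$ takes values in $\mathcal D\cap\mathcal G$, and $H=0$.

If $s=0$ at a point of $S$, this splitting is unique and $\nabla$ is flat. Then $(\iota^!E,\iota^!L)$ is classified by $\omega_S$ and the isomorphism class of a pair $(J_\g,\rho)$, where $J_\g$ is a skew-symmetric integrable complex structure on $\g$ and $\rho:\pi_1(S)\to\mathrm{Aut}(\g,\langle\cdot,\cdot\rangle,J_\g)$ is a representation.
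\end{cor}
\begin{proof}
In the model \eqref{model:eq}, the leaf through $0$ is $\R^{2q}\times\{0\}$. By \eqref{funct:eq}, the pullback of the model to this leaf is $\{X-i\,i_X\omega\}\oplus D$. By Theorem \ref{main:thm}, $(\iota^!E,\iota^!L)$ has this form near every point of $S$. In such a chart the globally defined set
\[ A=\{\re l\mid l\in\iota^!L,\ \im l\in T^*S\} \]
equals $TS\oplus\fa$. It is therefore an isotropic involutive subbundle which projects onto $TS$.

Choose a splitting of the anchor with values in $A$. Then $H=0$ and $R$ takes values in $\mathcal D\cap\mathcal G$. In a chart the splitting is $X\mapsto X+\Phi X$, where $\Phi$ takes values in $\fa\subset D$. So $\nabla=d+\ad_\Phi$ preserves $D$. Since $\langle\Phi,D\rangle=0$, the formula for $\iota^!L$ is the same in the new splitting.

If $\fa=0$, the splitting is unique and $R=0$. Then $\mathcal D$ is the $(1,0)$-bundle of a parallel skew-symmetric integrable complex structure on the flat bundle $\iota^*\mathcal G$, and $\rho$ is the holonomy representation.
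\end{proof}

When $B$ is non-degenerate, $S=M$ and $s=0$. Corollary \ref{leaf:cor} then gives the classification in \cite[Section 5]{components}.

\begin{cor}\label{regular:cor}
Germs of generalised complex structures for which $\pi(L)$ has constant rank are classified by $q$ and a holomorphic germ $z\mapsto D_z$ from $(\C^k,0)$ to the variety of Lagrangian subalgebras of $\g^\C$. Two such germs are identified if and only if
\[ D'_z=\mathrm{Ad}_{\exp\gamma(z)}K_0D_{h(z)}, \]
with $h$ a germ of a biholomorphism of $(\C^k,0)$, $\gamma:(\C^k,0)\to(\g^\C,0)$ holomorphic and $K_0\in\mathrm{Aut}(\g,\langle\cdot,\cdot\rangle)$.
\end{cor}
\begin{proof}
The rank is constant if and only if $\pi(\cL)=0$ near $0$, that is, $\cL_z=(\C^k)^*\oplus D_z$. By \eqref{bracket:eq}, such a subbundle is a Dirac structure precisely when each $D_z$ is a Lagrangian subalgebra. Now apply Theorem \ref{main:thm} and Lemma \ref{exp:lem}.
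\end{proof}

For $\g$ compact semisimple and $D_z$ constant and regular, this is the situation of \cite{darboux}. The next corollary shows that the obstructions on the fiber type in \cite[Section 5.1]{components} disappear once $B$ may degenerate.

\begin{cor}\label{fiber:cor}
A quadratic Lie algebra is the fiber type of a transitive Courant algebroid with a generalised complex structure if and only if its dimension is even.
\end{cor}
\begin{proof}
The rank of $E$ must be even, so the condition is necessary. For the converse, by Theorem \ref{main:thm} with $k=0$, it suffices to find a Lagrangian subalgebra in any complex quadratic Lie algebra of even dimension. We use induction on the dimension.

If there is a non-zero isotropic ideal $\mathfrak i$, take the preimage in $\mathfrak i^\perp$ of a Lagrangian subalgebra of $\mathfrak i^\perp/\mathfrak i$. Otherwise every ideal is non-degenerate, so the Lie algebra is an orthogonal sum of simple and one-dimensional ideals. A Cartan subalgebra is then non-degenerate and of even dimension. As in \cite{samelson}, take the sum of a maximal isotropic subspace of it and the positive root spaces.
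\end{proof}

\section{The degeneracy locus of the Poisson structure}\label{deg:sec}

\begin{cor}\label{deg:cor}
Let $L$ be a generalised complex structure on a transitive Courant algebroid over $M$.
\begin{enumerate}
\item The rank of $B$ is maximal on a dense open subset. In particular, if $B$ is non-degenerate at one point, its degeneracy locus $Z$ is nowhere dense.
\item If $\g$ is definite, each set $\{\mathrm{rank}\,B\leq m\}$ is locally the product of $\R^{2q}$ and a complex analytic subset of $\C^k$. If moreover $Z\neq M$, then $M\setminus Z$ is connected, and the structure on it is given by a symplectic form and a single pair $(J_\g,\rho)$.
\end{enumerate}
\end{cor}
\begin{proof}
The model \eqref{model:eq} is real analytic. So every point has a connected neighbourhood in which the rank of $B$ attains its maximum on a dense open subset. These maxima agree for overlapping neighbourhoods, and $M$ is connected. This proves part 1.

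If $\g$ is definite, the isotropic subspace $\fa$ vanishes at every point. By \eqref{rank:eq}, the corank of $B$ is twice the codimension of $\pi(L)$. In the model, this codimension at $(y,z)$ is the corank of the holomorphic map $\pi:\cL_z\to\C^k$, which gives the first claim of part 2. Proper complex analytic subsets do not separate connected open sets, so $M\setminus Z$ is connected. Finally, apply Corollary \ref{leaf:cor} to the leaf $M\setminus Z$.
\end{proof}

On a surface, a sum of a symplectic structure, a holomorphic Poisson structure and a complex structure on $\g$ has a Poisson structure of constant rank. The following two examples therefore contain germs which are not equivalent to such a sum.

\begin{exa}{\rm
Let $\g=\R^2$ be abelian and positive definite. Choose an isotropic $r\in\g^\C$ with $\langle r,\bar r\rangle=\frac12$. For a holomorphic germ $f:(\C,0)\to(\C,0)$, the sections
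\[ l_1=f\partial_z+r,\qquad l_2=dz-f\bar r \]
span a maximal isotropic subbundle $\cL_f$, and $[l_1,l_2]=f'l_2$. So $\cL_f$ is a centred germ, with $D=\C r$ and $s=0$. By \eqref{rank:eq}, the Poisson structure of $L(0,\cL_f)$ vanishes exactly at the zeros of $f$.

The vanishing order of the anchor is an invariant of $\g$-equivalence. Hence the choices $f=z^m$, $m\geq1$, give pairwise inequivalent germs on $\R^2$. Adding a negative definite plane with a constant skew-symmetric complex structure gives examples of neutral signature.}
\end{exa}

\begin{exa}{\rm
Let $\fa$ be any real Lie algebra and $\g=\fa\ltimes\fa^*$, with the neutral scalar product $\langle a+\mu,a+\mu\rangle=\mu(a)$. Take $q=k=0$, $D=\fa^\C$, and let $(v_j)$ be a basis of $\fa^*$. The model lives on $M=\fa^*$, and $\gamma=\sum x^jv_j$ is the inclusion $\fa^*\to\g$.

For $a\in\fa$ put $f_a(x)=x(a)$. For a tangent vector $Y$, let $Y^\g\in\fa^*\subset\g$ be the corresponding element of $\g$. Then $\ad_\gamma Y=-Y^\g$, $\ad_\gamma a=df_a+[x,a]_\g$ and $(\ad_\gamma)^2=0$. So $L$ is spanned by the elements
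\[ Y-iY^\g,\qquad a+i\,df_a+i[x,a]_\g . \]
It has no non-zero real elements over any point of $\fa^*$. Taking $Y^\g=[x,a]_\g$, we find $Y+a+i\,df_a\in L$. By \eqref{B:eq},
\[ (B\,df_a)(f_b)=2\langle[x,a]_\g,b\rangle=f_{[a,b]}(x). \]
Thus every linear Poisson structure is the Poisson structure of a generalised complex structure on a transitive Courant algebroid of neutral signature.

For the non-abelian Lie algebra of dimension two, $B$ degenerates along a real line, which separates the plane. So part 2 of Corollary \ref{deg:cor} fails for indefinite $\g$.}
\end{exa}

\section{Appendix: local solvability of the gauge condition}

For completeness we prove the standard existence result used in Proposition \ref{analytic:prop}.

\begin{lem}\label{solve:lem}
Let $\square$ be a scalar homogeneous elliptic operator of second order on $\R^n$ with real constant coefficients. Let $A^{jm}$ and $f$ be smooth functions near the origin of $\R^n\times\R^N\times\mathrm{Hom}(\R^n,\R^N)$, with values in $\mathrm{End}\,\R^N$ and $\R^N$ respectively, such that $A^{jm}(0,0,0)=0$. Then
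\[ \square e=\sum_{j,m}A^{jm}(x,e,de)\,\partial_j\partial_me+f(x,e,de) \]
has a smooth solution near $0$ with $e(0)=0$ and $de(0)=0$.
\end{lem}
\begin{proof}
We work with H\"older spaces on the closed unit ball. Solving the Dirichlet problem and subtracting the first order Taylor polynomial at $0$ gives a bounded right inverse $G:C^{0,1/2}\to C^{2,1/2}$ of $\square$, whose values vanish to first order at $0$. Put $e(x)=\tau^2w(x/\tau)$ with $w=Gh$ and $\tau>0$. The system becomes
\[ h=\sum_{j,m}A^{jm}(\tau x,\tau^2w,\tau\,dw)\,\partial_j\partial_mw+f(\tau x,\tau^2w,\tau\,dw). \]
The right-hand side is a $C^1$ map of $(\tau,h)\in\R\times C^{0,1/2}$ near $(0,f(0,0,0))$. For $\tau=0$ it is the constant $f(0,0,0)$. The implicit function theorem gives a solution $h$ for small $\tau>0$. The resulting $e$ is of class $C^{2,1/2}$, and the system is elliptic along $e$ near $0$. By Schauder regularity, $e$ is smooth there.
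\end{proof}

\end{document}
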